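# Resonances on symmetric spaces of type $BC_2$ and $C_2$ by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilgert, Pasquale and Przebinda continued the resolvent of the Laplacian on symmetric spaces of type $BC_2$ and $C_2$ (excluding $\mathrm{SO}_0(p,2)$ with $p$ odd) to a branched cover. They located its poles and identified the residue representations. We give a short proof of their theorem. One partial fraction identity and one elementary integral produce the continuation as a single formula, valid on all sheets. The formula also corrects two details of the original statement.

## 1. Introduction

### Setting

Let $X=G/K$ be a Riemannian symmetric space of the noncompact type, where $G$ is connected and semisimple with finite centre. Suppose that the restricted root system is $BC_2$ or $C_2$. The positive roots are

$$\beta_1,\ \beta_2;\qquad \tfrac12(\beta_2\pm\beta_1);\qquad \tfrac12\beta_1,\ \tfrac12\beta_2,$$

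with multiplicities $m_l$, $m_m$, $m_s$ respectively, where $m_s=0$ for $C_2$. We assume that **$m_l$ is odd and $m_m,m_s$ are even**. This holds for all the spaces treated in [1]:

| $G$ | $(m_l,m_m,m_s)$ |
|---|---|
| $\mathrm{SU}(p,2)$, $p>2$ | $(1,2,2p-4)$ |
| $\mathrm{SO}_0(p,2)$, $p>2$ even | $(1,p-2,0)$ |
| $\mathrm{Sp}(p,2)$, $p\ge2$ | $(3,4,4p-8)$ |
| $\mathrm{SO}^*(10)$ | $(1,4,4)$ |
| $E_{6(-14)}$ | $(1,6,8)$ |

Scale the metric so that $\beta_1,\beta_2$ are orthonormal, and write $\lambda=(\lambda_1,\lambda_2)$ for $\lambda_1\beta_1+\lambda_2\beta_2$. The Weyl group $W$ acts by sign changes and transposition. For integers $j,k\ge0$ put

$$a=\frac{m_l}2+\frac{m_s}4,\qquad d=\frac{m_m}2,\qquad L_j=a+j,\qquad \lambda_{jk}=(L_j,L_k).$$

The half sum of the positive roots is $\rho=\lambda_{0d}$. For $\tau>0$ let

$$I_\tau=\{(j,k)\in\mathbb Z_{\ge0}^2:\ k\ge j+d,\ \ L_j^2+L_k^2=\tau^2\}.$$

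Let $\Delta$ be the positive Laplacian and $\varphi_\lambda$ the spherical function with parameter $\lambda$, in the convention where $\varphi_\rho=1$. Convolution is defined by $(f\times\varphi)(gK)=\int_G f(g'K)\varphi(g'^{-1}g)\,dg'$. Fix $f\in C_c^\infty(X)$ and $y\in X$, and set

$$R(z)=\big[(\Delta-|\rho|^2-z^2)^{-1}f\big](y),\qquad \operatorname{Im}z>0 .$$

For $N\ge-1$ let $U_N$ be the open lower half-plane with the ray $-i[L_{N+1},\infty)$ removed. For $N\ge0$ let

$$M_N=\{(z,w_0,\dots,w_N)\in U_N\times\mathbb C^{N+1}:\ w_j^2=z^2+L_j^2\text{ for all }j\}.$$

At each point at most one $w_n$ vanishes. If one does, it is a local coordinate, and otherwise $z$ is. So $M_N$ is a Riemann surface, branched over $-iL_0,\dots,-iL_N$. It is connected, because a small loop around $-iL_j$ changes the sign of $w_j$ alone. Its *principal sheet* is the copy of $U_{-1}$ on which all $\operatorname{Re}w_j>0$.

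### The theorem

**Theorem.**

**(a) Continuation.** *The function $R$ continues holomorphically across $(0,\infty)$ to $U_{-1}$. For every $N\ge0$ it extends from the principal sheet to a meromorphic function on $M_N$, namely*

$$\widetilde R=H_N(z)+\sum_{j=0}^N G_j(w_j).\tag{1}$$

*Here $H_N$ is holomorphic on $U_N$. The $G_j$ are the odd meromorphic functions on $\mathbb C$ given in (8), which do not depend on $N$.*

**(b) Poles.** *The function $\widetilde R$ is holomorphic except possibly at points $P$ above $z=-i\tau$ with $I_\tau\ne\emptyset$. At such a point define signs $\varepsilon_j=\pm1$, for $L_j<\tau$, by*

$$w_j(P)=-i\varepsilon_j\sqrt{\tau^2-L_j^2}.$$

*Then near $P$*

$$\widetilde R=-\frac{(\Pi_Pf)(y)}{z^2+\tau^2}+\text{holomorphic},\qquad 
\Pi_Pf=\sum_{(j,k)\in I_\tau}(\varepsilon_j+\varepsilon_k)\,\kappa_{jk}\;f\times\varphi_{\lambda_{jk}},\tag{2}$$

*with constants $\kappa_{jk}>0$ that depend only on $X,j,k$. If $P$ lies on the boundary of the principal sheet, all the $\varepsilon_j$ are equal.*

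**(c) Representations.** *The residue operator $\Pi_P$ has finite rank, and its image is*

$$\bigoplus_{(j,k)\in I_\tau,\ \varepsilon_j=\varepsilon_k} C_c^\infty(X)\times\varphi_{\lambda_{jk}} .$$

*The summand indexed by $(j,k)$ is the finite-dimensional irreducible spherical representation of $G$ with highest restricted weight $\lambda_{jk}-\rho$. The least $\tau$ with $I_\tau\neq\emptyset$ is $|\rho|$, and there a nonzero image is the trivial representation. For $\tau>|\rho|$ a nonzero image has unbounded matrix coefficients, so it is not unitarizable.*

A *resonance* is a point that is a pole of $\widetilde R$ for some $f$ and $y$. By the theorem, there are resonances above $-i\tau$ exactly when $I_\tau\ne\emptyset$. Away from the branch points the poles are simple, with residue $\Pi_P/(2i\tau)$ in the coordinate $z$.

### Previous work

In rank one the resonances and their residues are known; see Miatello and Will [4] and Hilgert and Pasquale [5]. In general rank, Mazzeo and Vasy [6] and Strohmaier [7] continued the resolvent across the spectrum, to a region that stops short of the resonances. Hilgert, Pasquale and Przebinda then treated $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(3)$ in [3], products of two rank-one spaces in [2], and the present spaces in [1].

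The theorem above is their result [1, Theorems 18 and 19], with two corrections explained in Section 7. The factor $\varepsilon_j+\varepsilon_k$ is missing in [1], and a pole may fall on a branch point.

The proof in [1] is the only one I know of. It writes the spectral density as an integral over a circle and deforms that circle in a way that depends on $z$. It tracks the crossed poles with a family of ellipses and builds an extension near each interval $-i[L_n,L_{n+1})$. These extensions are glued from one branch point to the next, and the residues are transported between charts. Most of these steps are imported from [2], where the gluing in turn follows [3]. The survey [8, §4.1.2] calls the effort required by contour shifts in higher dimension "formidable".

### What is new

We keep the polar coordinates and the Riemann surface of [1]. All the steps just listed are replaced by one identity, Lemma 2. It subtracts the poles of the integrand *before* integrating, using coefficients that are constant on each circle. The remainder is holomorphic, and each subtracted term is integrated by

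$$\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{u\cos^2\theta+L^2}=\frac1{L\sqrt{u+L^2}}\qquad(u,L>0).\tag{3}$$

This gives (1), from which the branching, the poles and the residues can be read off. No result of [1]–[8] is used.

## 2. Classical facts

We use three textbook facts about symmetric spaces. Helgason's $\varphi_\lambda$ is our $\varphi_{i\lambda}$. Write $\lambda_\alpha=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$.

**(F1) Fourier inversion and Paley–Wiener** ([9, Ch. IV, §§4, 7], [10, Ch. III, §§1, 5]). We have $\varphi_{w\lambda}=\varphi_\lambda$ for $w\in W$, and $\varphi_\lambda(g^{-1})=\varphi_{-\lambda}(g)$. The function $\psi(\lambda)=(f\times\varphi_\lambda)(y)$ is entire. Up to a positive constant depending only on $X$,

$$R(z)=\int_{\mathbb R^2}\frac{1}{|x|^2-z^2}\,\frac{\psi(ix)}{c(ix)c(-ix)}\,dx,$$

where $c$ is Harish-Chandra's function. The second factor of the integrand decreases rapidly in $x$.

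**(F2) Gindikin–Karpelevich** ([9, Ch. IV, Theorem 6.14]). Up to a positive constant, $c(\lambda)$ is the product over the indivisible positive roots $\alpha$ of

$$\frac{2^{-\lambda_\alpha}\,\Gamma(\lambda_\alpha)}{\Gamma\big(\frac{\lambda_\alpha}2+\frac{m_\alpha}4+\frac12\big)\,\Gamma\big(\frac{\lambda_\alpha}2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2\big)} .$$

**(F3) Cartan–Helgason** ([9, Ch. V, §4]). Suppose that $\mu_\alpha\in\mathbb Z_{\ge0}$ for every positive root $\alpha$. Then $G$ has a finite-dimensional irreducible spherical representation $V$ with highest restricted weight $\mu$. Moreover, $\varphi_{\mu+\rho}(g)=\langle e^*,ge\rangle$ for suitable $K$-fixed vectors $e\in V$ and $e^*\in V^*$.

## 3. The integrand

**Lemma 1.** *For $\operatorname{Im}z>0$,*

$$R(z)=\frac1\pi\int_{\mathbb R^2}\frac{h(x_1^2,x_2^2)}{|x|^2-z^2}\,dx,\qquad h(s,t)=\Psi(s,t)\,\omega(s)\,\omega(t),\tag{4}$$

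*where $\omega$ and $\Psi$ have the following properties.*

1. *The function $\omega$ is meromorphic on $\mathbb C$, depends only on $X$, and vanishes at $0$. Its poles are the points $-L_j^2$, $j\ge0$. They are simple, and their residues $b_j$ are real and all of the same sign.*
2. *The function $\Psi$ is entire and symmetric, and $\Psi(-L_j^2,-L_k^2)=Q_{jk}\,\psi(\lambda_{jk})$. The constant $Q_{jk}=Q_{kj}$ is independent of $f$ and $y$. It is zero if $|j-k|<d$ and positive otherwise.*

*Proof.* Put $a'=\frac12+\frac{m_s}4$. By (F2) and the duplication formula, $c(\lambda)$ is a positive multiple of

$$\gamma(\lambda_1)\gamma(\lambda_2)\prod_\pm\frac{\Gamma(\lambda_2\pm\lambda_1)}{\Gamma(\lambda_2\pm\lambda_1+d)},\qquad
\gamma(\xi)=\frac{\Gamma(\xi)\Gamma(\xi+\frac12)}{\Gamma(\xi+a)\Gamma(\xi+a')} .$$

Hence $1/(c(\lambda)c(-\lambda))$ is a positive multiple of $\nu(\lambda_1)\nu(\lambda_2)\,q(\lambda_2-\lambda_1)\,q(\lambda_2+\lambda_1)$. Here

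$$q(\xi)=\prod_{n=0}^{d-1}(n^2-\xi^2)$$

and, by the reflection formula,

$$\nu(\xi)=\frac1{\gamma(\xi)\gamma(-\xi)}=-\frac{\xi\sin2\pi\xi}{2\pi^2}\,\Gamma(a+\xi)\Gamma(a'+\xi)\,\Gamma(a-\xi)\Gamma(a'-\xi).$$

The functions $\nu$ and $q$ are even, and $\psi$ is $W$-invariant. So the formulas

$$\omega(-\xi^2)=\nu(\xi),\qquad \Psi(-\lambda_1^2,-\lambda_2^2)=C\,q(\lambda_2-\lambda_1)\,q(\lambda_2+\lambda_1)\,\psi(\lambda)$$

define a meromorphic $\omega$ and an entire symmetric $\Psi$. By (F1), equation (4) holds for a suitable $C>0$.

Clearly $\nu(0)=0$. The parity assumptions give $2a'\in\mathbb Z$ and $a-a'\in\mathbb Z_{\ge0}$. Thus $\Gamma(a-\xi)\Gamma(a'-\xi)$ has double poles at the $L_j$, its other poles are simple, and $\sin2\pi\xi$ has a simple zero at each of its poles. So in $\operatorname{Re}\xi\ge0$ the poles of $\nu$ are the $L_j$, and they are simple.

Passing from $L_j$ to $L_{j+1}$ reverses the sign of the residue of both $\Gamma(a-\xi)$ and $\Gamma(a'-\xi)$. The sine has period $1$, and $\xi\,\Gamma(a+\xi)\Gamma(a'+\xi)$ is positive for $\xi>0$. Therefore the real numbers $b_j=-2L_j\operatorname{Res}_{L_j}\nu$ all have the same sign.

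Finally, $Q_{jk}=C\,q(k-j)\,q(2a+j+k)$. If $|j-k|<d$, then $q(k-j)=0$. Otherwise both values of $q$ have sign $(-1)^d$. ∎

## 4. The partial fraction identity

The residue of $h$ at $s=-L_j^2$ is

$$h_j(t)=b_j\,\Psi(-L_j^2,t)\,\omega(t).$$

Its only singularities are at most simple poles at the points $t=-L_k^2$, with residues

$$A_{jk}=b_jb_k\,Q_{jk}\,\psi(\lambda_{jk})=A_{kj}.$$

For $N\ge-1$ let $\Omega_N=\mathbb C\setminus(-\infty,-L_{N+1}^2]$.

**Lemma 2.** *For $N\ge0$,*

$$h(s,t)=E_N(s,t)+\sum_{j=0}^N h_j(s+t+L_j^2)\left(\frac1{s+L_j^2}+\frac1{t+L_j^2}\right),\tag{5}$$

*where $E_N$ is holomorphic on $D=\{(s,t)\in\mathbb C^2:\ s,\ t,\ s+t\in\Omega_N\}$.*

*Proof.* Define $E_N$ by (5). In $D$ it is holomorphic off finitely many complex lines:

- the lines $s=-L_j^2$ and $t=-L_j^2$, with $j\le N$;
- the lines $s+t=-\tau^2$, with $\tau^2=L_j^2+L_k^2<L_{N+1}^2$.

Near a point that lies on only one of these lines, $E_N$ has at most a simple pole along that line. We check that the residue is zero.

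On $s=-L_j^2$ the residue is $h_j(t)-h_j(t)=0$. The line $t=-L_j^2$ is handled by symmetry.

On $s+t=-\tau^2$ the residue is a sum over all ordered pairs $(j,k)$ with $L_j^2+L_k^2=\tau^2$, since every such pair has $j,k\le N$. Using $A_{jk}=A_{kj}$, this sum is

$$\sum A_{jk}\left(\frac1{s+L_j^2}+\frac1{t+L_j^2}\right)=\sum A_{jk}\left(\frac1{s+L_j^2}+\frac1{t+L_k^2}\right).$$

It vanishes because $t+L_k^2=-(s+L_j^2)$ on the line.

So $E_N$ is holomorphic on $D$ outside the finitely many points where two of the lines meet. By Hartogs' theorem, isolated singularities of a holomorphic function of two variables are removable. ∎

## 5. Continuation and poles

**Proof of (a).** Let $F(u)$ and $e_N(u)$ be the means of $h$ and $E_N$ over the points

$$(s,t)=(u\cos^2\theta,\ u\sin^2\theta),\qquad 0\le\theta\le2\pi .$$

Each $\Omega_N$ is star-shaped about $0$, and $s+t=u$. Hence $F$ is holomorphic on $\Omega_{-1}$ and $e_N$ is holomorphic on $\Omega_N$.

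In polar coordinates, (4) reads $R(z)=S(z^2)$, where

$$S(u)=\int_0^\infty\frac{F(v)}{v-u}\,dv,\qquad u\notin[0,\infty).$$

By the jump formula for Cauchy integrals, $S$ continues downward across $(0,\infty)$ as $S+2\pi iF$. Since $z\mapsto z^2$ maps $U_N$ into $\Omega_N\setminus[0,\infty)$, the function $R$ continues across $(0,\infty)$ as

$$R(z)=S(z^2)+2\pi i\,F(z^2),\qquad z\in U_{-1}.\tag{6}$$

Now take the mean of (5) for $u>0$. The coefficients $h_j(u+L_j^2)$ do not depend on $\theta$. Formula (3), which also holds with $\sin$ in place of $\cos$, gives

$$F(u)=e_N(u)+2\sum_{j=0}^N\frac{h_j(u+L_j^2)}{L_j\sqrt{u+L_j^2}} .\tag{7}$$

By the identity theorem, (7) holds on all of $\Omega_{-1}$, with principal square roots. Substituting it into (6) gives (1) on the principal sheet, with

$$H_N(z)=S(z^2)+2\pi i\,e_N(z^2),\qquad G_j(w)=\frac{4\pi i}{L_j}\,\frac{h_j(w^2)}{w}.\tag{8}$$

The function $H_N$ is holomorphic on $U_N$, and each $w_j$ is a nonconstant holomorphic function on $M_N$. So the right side of (1) is meromorphic on all of $M_N$. ∎

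**Proof of (b).** Since $\omega(0)=0$, the function $G_j$ is holomorphic at $0$. Its only possible poles are therefore the points $w=-i\varepsilon L_k$ with $\varepsilon=\pm1$ and $k\ge0$. Near such a point, (8) gives

$$G_j(w)=-\frac{\varepsilon\,\kappa_{jk}\,\psi(\lambda_{jk})}{w^2+L_k^2}+\text{holomorphic},\qquad \kappa_{jk}=\frac{4\pi\,b_jb_k\,Q_{jk}}{L_jL_k}.$$

On $M_N$ we have $w_j^2+L_k^2=z^2+L_j^2+L_k^2$. So $w_j(P)=-i\varepsilon L_k$ means that $P$ lies above $-i\tau$ with $\tau^2=L_j^2+L_k^2$, and that $\varepsilon=\varepsilon_j$. By (1), $\widetilde R$ has no poles elsewhere, and near such a point $P$

$$\widetilde R=-\frac1{z^2+\tau^2}\sum_{L_j^2+L_k^2=\tau^2}\varepsilon_j\,\kappa_{jk}\,\psi(\lambda_{jk})+\text{holomorphic},$$

where the sum runs over ordered pairs.

By Lemma 1, $\kappa_{jk}$ is zero for $|j-k|<d$ and positive otherwise. Both $\kappa_{jk}$ and $\psi(\lambda_{jk})$ are symmetric in $j,k$. Combining the terms $(j,k)$ and $(k,j)$ gives (2).

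Finally, let $z\to-i\tau$ on the principal sheet with $\operatorname{Re}z>0$. Then $\operatorname{Im}w_j^2<0$ and $\operatorname{Re}w_j>0$, so $\operatorname{Im}w_j<0$. Hence all $\varepsilon_j$ equal $1$. In the same way, approaching from $\operatorname{Re}z<0$ makes them all $-1$. ∎

## 6. The residue representations

This part is a standard argument; compare [5].

**Proof of (c).** Let $k\ge j+d$ and $\mu=\lambda_{jk}-\rho=(j,k-d)$. For the positive roots $\alpha$, the numbers $\mu_\alpha$ are among

$$j,\quad k-d,\quad k-d\pm j,\quad 2j,\quad 2(k-d).$$

These are nonnegative integers, so (F3) provides a representation $V_{jk}$ with vectors $e$ and $e^*$. Define $G$-equivariant maps $B_{jk}:C_c^\infty(X)\to V_{jk}$ and $T_{jk}:V_{jk}\to C^\infty(X)$ by

$$B_{jk}f=\int_Gf(gK)\,ge\,dg,\qquad (T_{jk}v)(gK)=\langle e^*,g^{-1}v\rangle .$$

Both are nonzero: take $f\ge0$ concentrated near the base point, and $v=e$. Since $-1\in W$, (F1) gives $\varphi_\lambda(g^{-1})=\varphi_\lambda(g)$. Therefore $f\times\varphi_{\lambda_{jk}}=T_{jk}B_{jk}f$.

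Let $V=\bigoplus V_{jk}$, summed over the pairs in $I_\tau$ with $\varepsilon_j=\varepsilon_k$. Then $\Pi_P=TB$, where

$$B=(B_{jk}):C_c^\infty(X)\to V,\qquad T=\sum 2\varepsilon_j\kappa_{jk}T_{jk}:V\to C^\infty(X).$$

The $V_{jk}$ are irreducible and have distinct highest weights, so every submodule of $V$ is a sum of some of them. The image of $B$ projects nontrivially to every summand, so $B$ is onto. The kernel of $T$ contains no summand, so $T$ is injective. Hence the image of $\Pi_P$ is the direct sum of the spaces

$$T_{jk}V_{jk}=C_c^\infty(X)\times\varphi_{\lambda_{jk}}\cong V_{jk}.$$

If $(j,k)\in I_\tau$, then $j\ge0$ and $k\ge d$. So $\tau\ge|\rho|$, with equality exactly for $(j,k)=(0,d)$. In that case $\varphi_{\lambda_{jk}}=\varphi_\rho=1$, and the summand consists of the constants. For every other pair $\mu\ne0$. An element $\exp H$, with $H$ in the Cartan subspace, multiplies a highest weight vector by $\exp\mu(H)$, which is unbounded in $H$. ∎

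## 7. Comparison with the original statement

The coordinates used in [1] are $\zeta_j=w_j/(iz)$, and the parameter $\lambda(\ell,\ell+k)$ there is our $\lambda_{\ell,\ell+k+d}$. Up to a constant factor, the function $\widetilde G_j$ there is our $G_j(w_j)$. The continuation in [1] is to a neighbourhood of the preimage of $-i(0,L_{N+1})$, and $M_N$ is such a neighbourhood.

For $L_n<\tau<L_{n+1}$, the residues in [1] are taken in the chart $\zeta_n$. Since $z^2=-L_n^2/(1+\zeta_n^2)$, formula (2) gives the residue in that chart as

$$\frac{\varepsilon_nL_n^2}{2i\,\tau^3\sqrt{\tau^2-L_n^2}}\;\Pi_P .$$

When all the signs agree, this is a nonzero multiple of a positive combination of all the operators $f\mapsto f\times\varphi_{\lambda_{jk}}$ with $(j,k)\in I_\tau$, as stated in [1]. Two details of that statement need correction.

**Sheets with mixed signs.** In [1] the same positive combination is asserted at every point above $-i\tau$. A sign $\varepsilon_\ell$ occurs in the change-of-chart formula near the end of [1, §2.2], but it is missing from the displays that follow. It cannot be dropped. The cancellation it causes is already visible in the following consequence of (3):

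$$\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{(z^2\cos^2\theta+L_j^2)(z^2\sin^2\theta+L_k^2)}=\frac1{z^2+L_j^2+L_k^2}\left(\frac1{L_jw_j}+\frac1{L_kw_k}\right).$$

At $z^2=-L_j^2-L_k^2$ the bracket equals $i(\varepsilon_j+\varepsilon_k)/(L_jL_k)$. For example, by (2), $\widetilde R$ has no pole at the points above $-i|\rho|$ with $\varepsilon_0=-\varepsilon_d$.

**Poles at branch points.** It can happen that $\tau=L_n$. For $\mathrm{SU}(3,2)$ we have $L_j=j+1$ and $d=1$, and $L_2^2+L_3^2=L_4^2$. The residue formula of [1] then has a zero denominator, but (2) still holds, with $z^2+\tau^2=w_n^2$. At such a resonance the function $\widetilde R$ has a double pole in the local coordinate $w_n$. The differential $\widetilde R\,dz$ has a simple pole there, with residue $\Pi_P/(i\tau)$. Thus the claim that all poles are simple holds without exception for $\widetilde R\,dz$, and its residue at $P$ is always a nonzero multiple of $\Pi_P$.
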